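\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\coll}{\mathsf G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Generalized del Pezzo varieties via two quadrants]
{Derived categories of generalized del Pezzo varieties via two quadrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

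\begin{abstract}
We give a short elementary proof, over any field, that the symmetric collection
of line bundles of Castravet--Tevelev and Ballard--Duncan--McFaddin on a
generalized del Pezzo variety is full, strong and exceptional.
\end{abstract}

\maketitle

\section{Introduction}

A full strong exceptional collection on a smooth projective variety $X$ reduces
the study of $\Db(X)$ to that of modules over a finite-dimensional algebra. Smooth
projective complex toric varieties always have full exceptional collections
\cite{Kawamata}, but strong ones made of line bundles may fail to exist even in
the Fano case \cite{Efimov}. Arithmetic adds a further demand. To pass from a
split toric variety to all of its twisted forms, one wants a collection that is
permuted by the symmetries of the fan \cite{BDM19}.

All of these demands can be met for the centrally symmetric smooth toric Fano
varieties. By \cite{VK}, these are the products of copies of $\bbP^1$ and of
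\emph{generalized del Pezzo varieties}, which we now recall. Fix a field $k$ and
an even integer $n=2m\ge2$. Let $e_1,\dots,e_n$ be a basis of $\Z^n$, and put
$e_0=-e_1-\dots-e_n$ and $\bar e_i=-e_i$. Then $V_n$ is the smooth projective
split toric $k$-variety whose cones are spanned by the sets
\begin{equation}\label{eq:fan}
\{e_i\}_{i\in A}\cup\{\bar e_i\}_{i\in B},\qquad
A,B\subseteq\{0,\dots,n\},\quad A\cap B=\varnothing,\quad |A|,|B|\le m.
\end{equation}
The group $S_{n+1}$ acts by permuting the indices, and $C_2$ acts by the
\emph{antipodal involution} $e_i\leftrightarrow\bar e_i$.

\begin{notation}
Write $E_i$ and $\bar E_i$ for the divisors of the rays $e_i$ and $\bar e_i$.
The relations among their classes say exactly that $\Omega:=E_i-\bar E_i$ is
independent of $i$. Hence $\Omega,E_0,\dots,E_n$ is a basis of $\Pic(V_n)$.
(The class $H$ of \cite{BDM} is $\sum E_i-\Omega$.) For $c\in\Z$ and
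$J\subseteq\{0,\dots,n\}$, put
\[
F_{c,J}:=c\,\Omega-\sum_{j\in J}E_j .
\]
\end{notation}

Our purpose is to give a simpler proof of the following theorem of Ballard,
Duncan and McFaddin \cite[Theorem 1.3]{BDM}, and hence of its corollary.

\begin{thm}\label{thm:main}
Let $\coll_n$ be the set of line bundles $\O(F_{c,J})$ such that
\begin{enumerate}
\item $|J|\le\frac n2$ and $|J|-\frac n4\le c\le\frac n4$, or
\item $|J|\ge\frac n2+1$ and $\frac{n+2}4\le c\le|J|-\frac{n+2}4$.
\end{enumerate}
In any order in which $|J|$ is non-increasing, $\coll_n$ is a full strong
$(S_{n+1}\times C_2)$-stable exceptional collection on $V_n$.
\end{thm}

\begin{cor}\label{cor:forms}
Every $k$-form of a centrally symmetric smooth toric Fano variety has a full
strong exceptional collection of vector bundles.
\end{cor}

The proof rests on a choice of coordinates. Attach to $F_{c,J}$ the point
\begin{equation}\label{eq:xy}
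(x,y):=\Bigl(|J|-c-\frac{n+1}4,\ \ c-\frac{n+1}4\Bigr).
\end{equation}
Conditions (1) and (2) then describe two opposite quadrants, so $\coll_n$ is cut
out by the single inequality
\[
xy>0.
\]
A nonzero higher Ext group between two members would force their points into
opposite quadrants while moving $x$ and $y$ in opposite directions, which is
absurd. A bundle with $xy<0$ is an end term of an exact Koszul complex whose other
terms have larger $xy$, and this gives fullness.

The collection was found independently, up to a twist, by Castravet and Tevelev
\cite[Theorem 6.6]{CT17}. The proof in \cite{BDM} obtains exceptionality from an
analysis of forbidden cones. It obtains fullness by following the collection
through a sequence of wall-crossings from $V_n$ to $\bbP^n$, using
grade-restriction windows. The shortest earlier argument we know, and the closest
to ours, is that of \cite[Theorem 1.6 and \S3]{CT20}, where $V_n$ appears as a GIT
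quotient of $(\bbP^1)^{n+1}$ by $\mathbb G_m$. There exceptionality comes from the
Kempf--Ness stratification and the theory of windows \cite{HL}. The bundles
$\O(F_{c,J})$ are generated by a double induction, first on a ``score'' and then
on $\bigl|2c-|J|\bigr|$, and one concludes by way of either the Losev--Manin space
or the quotient stack. More recently, Wuebben \cite{Wuebben} has used mirror
symmetry to construct symmetric full exceptional collections on all smooth complex
toric Fano varieties. His theorem does not assert that they are strong or consist
of line bundles.

Several ingredients below come from these works. The plan of generating every
$\O(F_{c,J})$, and the two kinds of Koszul complex used to do so, are due to
Castravet and Tevelev \cite[Theorem 3.5, Lemma 3.6]{CT20}. Generating all line
bundles by Koszul complexes is a standard toric technique; see \cite{BH}. The
reduction to two kinds of sign pattern in Section~\ref{sec:exc} also occurs, in
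the language of forbidden cones, in \cite[\S3]{BDM}. What we add is the use of
the coordinates \eqref{eq:xy}. They reduce all of the higher Ext vanishing to one
estimate, and the double induction to the fact that $xy$ increases. No windows,
GIT, stacks or auxiliary varieties are needed. Apart from basic facts on coherent
sheaves, the proof of Theorem~\ref{thm:main} uses only the textbook formula for
the cohomology of a toric line bundle.

\section{Examples}

We illustrate the coordinates in the first two cases. Nothing in this section is
used later.

\begin{ex}[Dimension 2]
The variety $V_2$ is the del Pezzo surface of degree $6$, and $\coll_2$ has six
members.
\[
\begin{array}{|c|c|ccc|}
\hline
(c,|J|)&(0,0)&(1,2)&(1,3)&(2,3)\\ \hline
(4x,4y)&(-3,-3)&(1,1)&(5,1)&(1,5)\\ \hline
\text{bundles}&1&3&1&1\\ \hline
\end{array}
\]
The class $F_{1,\{0\}}$ has $(4x,4y)=(-3,1)$ and is not among them. As $E_1$ and
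$E_2$ are disjoint, there is an exact sequence
\[
0\to\O(F_{1,\{0,1,2\}})\to\O(F_{1,\{0,1\}})\oplus\O(F_{1,\{0,2\}})
\to\O(F_{1,\{0\}})\to0,
\]
which resolves it by members of $\coll_2$ lying to its right in the plane.
\end{ex}

\begin{ex}[Dimension 4]
Of the thirty members of $\coll_4$, twenty-three lie in the negative quadrant:
\[
\begin{array}{|c|cccccc|}
\hline
(c,|J|)&(-1,0)&(0,0)&(1,0)&(0,1)&(1,1)&(1,2)\\ \hline
(4x,4y)&(-1,-9)&(-5,-5)&(-9,-1)&(-1,-5)&(-5,-1)&(-1,-1)\\ \hline
\text{bundles}&1&1&1&5&5&10\\ \hline
\end{array}
\]
The other seven lie in the positive quadrant:
\[
\begin{array}{|c|ccc|}
\hline
(c,|J|)&(2,4)&(2,5)&(3,5)\\ \hline
(4x,4y)&(3,3)&(7,3)&(3,7)\\ \hline
\text{bundles}&5&1&1\\ \hline
\end{array}
\]
\end{ex}

\section{Exceptionality via quadrants}\label{sec:exc}

We first fix terminology, and then prove every part of Theorem~\ref{thm:main}
except fullness.

\begin{defn}
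A sequence $\mathcal E_1,\dots,\mathcal E_s$ in $\Db(X)$ is a \emph{strong
exceptional collection} if each $\operatorname{End}(\mathcal E_i)$ is a division
algebra, $\Hom(\mathcal E_i,\mathcal E_j)=0$ for $i>j$, and
$\Ext^p(\mathcal E_i,\mathcal E_j)=0$ for all $i,j$ and all $p\ne0$. It is
\emph{full} if it lies in no proper thick subcategory. It is \emph{stable} under
a group acting on $X$ if pullback permutes its members up to isomorphism.
\end{defn}

\begin{thm}\label{thm:exc}
Let $F=F_{c,J}$ and $F'=F_{c',J'}$ be the classes of two members of $\coll_n$.
\begin{enumerate}
\item[(a)] $\Ext^p(\O(F),\O(F'))=0$ for all $p>0$.
\item[(b)] If $\Hom(\O(F),\O(F'))\ne0$, then $J'\subsetneq J$ or $F'=F$.
\end{enumerate}
Consequently, in any order in which $|J|$ is non-increasing, $\coll_n$ is a strong
$(S_{n+1}\times C_2)$-stable exceptional collection. Distinct members with the
same $|J|$ are mutually orthogonal.
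\end{thm}

\begin{lem}\label{lem:quadrants}
The coordinates \eqref{eq:xy} are nonzero, and $\O(F_{c,J})\in\coll_n$ if and only
if $xy>0$. The group $S_{n+1}\times C_2$ permutes the classes $F_{c,J}$, with
$S_{n+1}$ fixing $x$ and $y$ and the antipodal involution exchanging them. In
particular, $\coll_n$ is stable.
\end{lem}

\begin{proof}
Both $4x$ and $4y$ are odd integers. The bounds on $c$ in (1) say that
$x,y\le-\frac14$, and those in (2) say that $x,y\ge\frac14$. In each case they
imply the bound on $|J|$. A permutation $\sigma$ sends $F_{c,J}$ to
$F_{c,\sigma J}$. The involution sends $\Omega$ to $-\Omega$ and $E_j$ to
$E_j-\Omega$, so it sends $F_{c,J}$ to $F_{|J|-c,J}$.
\end{proof}

We recall the cohomology of a line bundle $\O(L)$ on a smooth complete split toric
variety $X$. For a torus-invariant divisor $D$, call a ray \emph{negative} if its
coefficient in $D$ is negative. Let $C_D$ be the simplicial complex whose faces are
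the sets of negative rays that span a cone. Then \cite[Theorem 9.1.3]{CLS}
\begin{equation}\label{eq:coh}
H^p(X,\O(L))\cong\bigoplus_{D\sim L}\widetilde H^{p-1}(C_D;k),
\end{equation}
where $D$ runs over the torus-invariant divisors in the class $L$. The effective
$D$, for which $C_D$ is empty, account for $H^0$ and contribute nothing else.

Formula \eqref{eq:coh} holds over every field. Indeed, the \v Cech complex of the
standard affine cover splits into pieces indexed by the $D$. Each piece is the
cochain complex of the simplex on the set of maximal cones, relative to the union
of the faces $\{\sigma\mid\rho\subseteq\sigma\}$ with $\rho$ negative. The nerve of
this family of faces is $C_D$.

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Let $(x,y)$ and $(x',y')$ be the points of $F$ and $F'$. Let
$D=\sum(a_iE_i+b_i\bar E_i)$ be any torus-invariant divisor in the class $F'-F$.
Comparing coefficients in the basis $\Omega,E_0,\dots,E_n$ gives
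\begin{equation}\label{eq:deg}
a_i+b_i=\mathbf 1_J(i)-\mathbf 1_{J'}(i),\qquad
\sum a_i=x-x',\qquad \sum b_i=y-y',
\end{equation}
where $\mathbf 1_J$ is the indicator function of $J$. If $D$ is effective, the
first equation shows that $J'\subseteq J$, and that $D=0$ when $J'=J$. This
proves (b).

For (a), it suffices by \eqref{eq:coh} to show that $C_D$ is empty or
contractible. Suppose it is neither. The sets $A=\{i\mid a_i<0\}$ and
$B=\{i\mid b_i<0\}$ are disjoint, since $a_i+b_i\ge-1$. So by \eqref{eq:fan}, a
face of $C_D$ is any choice of at most $m$ elements of $A$ and at most $m$ elements
of $B$. If either set had between $1$ and $m$ elements, $C_D$ would be a cone with
any one of those elements as apex. Since $|A|+|B|\le 2m+1$, one set is therefore
empty and the other has more than $m$ elements. After applying the antipodal
involution if necessary, we have $B=\varnothing$ and $|A|\ge m+1$.

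Now every $b_i\ge0$. By \eqref{eq:deg}, we get $y\ge y'$, and also $a_i\le1$, with
$a_i=1$ possible only for $i\in J\setminus J'$. If $r$ is the number of indices
with $a_i=1$, then
\begin{equation}\label{eq:key}
x'-x=-\sum a_i\ \ge\ |A|-r\ >\ \tfrac{n+1}2-r .
\end{equation}
These $r$ indices lie outside $A$, inside $J$, and outside $J'$. Thus
\[
r<\tfrac{n+1}2,\qquad
r\le|J|=\tfrac{n+1}2+x+y,\qquad
r\le n+1-|J'|=\tfrac{n+1}2-x'-y'.
\]
Substituting these bounds into \eqref{eq:key} gives, in turn,
\[
x'>x,\qquad x'+y>0,\qquad x+y'<0 .
\]
By Lemma~\ref{lem:quadrants}, each of our two points lies in the positive or the
negative quadrant. The last two inequalities show that they do not lie in the same
one. The first then shows that $(x',y')$ is the positive one. Hence $y'>0>y$,
contradicting $y\ge y'$. This proves (a).

The remaining assertions follow from (a), (b) and Lemma~\ref{lem:quadrants}, since
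every line bundle on $V_n$ has endomorphism algebra $k$.
\end{proof}

\begin{rem}
The proof of (a) makes no assumption on the relative sizes of $J$ and $J'$, so
strongness needs no separate argument. Counting the effective solutions of
\eqref{eq:deg} also shows that $\Hom(\O(F_{c,J}),\O(F_{c',J'}))$ has dimension
$\binom{|J\setminus J'|}{c-c'}$ when $J'\subseteq J$.
\end{rem}

\section{Generation via Koszul complexes}\label{sec:gen}

Let $\mathsf T\subseteq\Db(V_n)$ be the thick subcategory generated by $\coll_n$.
It is preserved by the antipodal involution, because $\coll_n$ is.

If effective divisors $D_i$, $i\in S$, have no common point, then their Koszul
complex is exact. Its terms are the sums
$\bigoplus_{|I|=j}\O(-\sum_{i\in I}D_i)$ over subsets $I\subseteq S$. We may twist
it so that either end term becomes a given line bundle $\O(L)$. So for each fixed
choice of sign,
\begin{equation}\label{eq:koszul}
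\O\Bigl(L\pm\sum_{i\in I}D_i\Bigr)\in\mathsf T
\ \text{ for all nonempty } I\subseteq S
\quad\Longrightarrow\quad \O(L)\in\mathsf T .
\end{equation}
By \eqref{eq:fan}, this applies to any $m+1$ of the $E_i$, to any $m+1$ of the
$\bar E_i$, and to each pair $E_i,\bar E_i$.

\begin{lem}\label{lem:allF}
Every $\O(F_{c,J})$ lies in $\mathsf T$.
\end{lem}

\begin{proof}
For a counterexample, $16xy$ is a negative integer by Lemma~\ref{lem:quadrants}.
So if there is one, we may choose it with $xy$ maximal. By the antipodal symmetry,
we may also assume that $x<0<y$. Either $J$ or its complement contains a set $S$ of
size $m+1$. For nonempty $I\subseteq S$,
\begin{align*}
F_{c,J}-\sum_{i\in I}E_i&=F_{c,\,J\cup I}
&&\text{has coordinates }(x+|I|,\,y)&&\text{if }S\cap J=\varnothing,\\
F_{c,J}+\sum_{i\in I}\bar E_i&=F_{c-|I|,\,J\setminus I}
&&\text{has coordinates }(x,\,y-|I|)&&\text{if }S\subseteq J.
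\end{align*}
In both cases the product of the coordinates exceeds $xy$, so these bundles lie in
$\mathsf T$. By \eqref{eq:koszul}, so does $\O(F_{c,J})$, a contradiction.
\end{proof}

\begin{lem}\label{lem:allL}
Every line bundle on $V_n$ lies in $\mathsf T$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of $d\in\Z^{n+1}$ such that
$\O(c\,\Omega-\sum d_iE_i)\in\mathsf T$ for all $c\in\Z$. It contains
$\{0,1\}^{n+1}$ by Lemma~\ref{lem:allF}. Apply \eqref{eq:koszul}, with both signs,
to the pair $E_i$ and $\bar E_i\sim E_i-\Omega$. This shows that if $\Lambda$
contains two adjacent lattice points on a line parallel to the $i$-th axis, then it
contains the next one in each direction, and hence all of them. Taking
$i=0,\dots,n$ in turn gives $\Lambda=\Z^{n+1}$.
\end{proof}

\begin{thm}\label{thm:gen}
We have $\mathsf T=\Db(V_n)$.
\end{thm}

\begin{proof}
It remains to recall why line bundles generate the derived category of a smooth
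projective $n$-fold. A coherent sheaf $\mathcal F$ fits into an exact sequence
\[
0\to\mathcal K\to\mathcal P_n\to\dots\to\mathcal P_0\to\mathcal F\to0
\]
in which each $\mathcal P_j$ is a finite sum of line bundles. This gives a triangle
$\mathcal P_\bullet\to\mathcal F\to\mathcal K[n+1]$. Its second map vanishes,
because $\Ext^{n+1}(\mathcal F,\mathcal K)=0$ by Serre duality. So $\mathcal F$ is
a summand of $\mathcal P_\bullet$, which lies in $\mathsf T$ by
Lemma~\ref{lem:allL}.
\end{proof}

Theorems~\ref{thm:exc} and~\ref{thm:gen} together prove Theorem~\ref{thm:main}.

\section{Application to twisted forms}

As in \cite{BDM}, the corollary follows from a general descent result.

\begin{prop}[{\cite[Theorem 2.17, Proposition 3.7]{BDM19}}]\label{prop:descent}
Suppose that a smooth projective split toric $k$-variety has a full strong
exceptional collection of line bundles that is stable under the automorphism group
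of its fan. Then each of its $k$-forms has a full strong exceptional collection of
vector bundles.
\end{prop}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
By \cite{VK}, the split variety is a product of factors $\bbP^1$ and $V_n$. Take
$\{\O(-1),\O\}$ on each $\bbP^1$ and $\coll_n$ on each $V_n$. The external tensor
products, ordered lexicographically, form a strong exceptional collection by the
K\"unneth formula. They generate every line bundle on the product, so the
collection is full.

It remains to check stability. A minimal linearly dependent set of ray generators
lies in a single factor, and the rays of any one factor are linked by a chain of
such sets. An automorphism of the fan therefore permutes the factors, carrying each
to one of the same dimension. An automorphism of the fan of $V_n$ sends $e_i$ to
$\pm e_{\sigma(i)}$ for some permutation $\sigma$. The signs agree, since
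$\sum e_i=0$ is the only relation among the $e_i$ up to scale. So it lies in
$S_{n+1}\times C_2$. Thus the product collection is stable, and
Proposition~\ref{prop:descent} applies.
\end{proof}

\end{document}
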